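\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newtheorem{result}{Result}

\begin{document}

\title{Can any embedding coordinate make a black hole rotate
in Chern-Simons modified gravity?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Asymptotically Schwarzschild solutions of non-dynamical Chern-Simons
gravity with nonzero mass are studied without expanding in the spin
or the coupling. Under the standard strong fall-off conditions, the
constraint equation forces the angular momentum to vanish, with no
assumption of symmetry. For stationary, axisymmetric, circular
metrics with a regular axis, it forces frame dragging to vanish
identically outside a bounded region, whatever the embedding
coordinate. The whole exterior is then static and Ricci flat if the
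metric is analytic or the embedding coordinate is timelike, so that a
regular black hole is the Schwarzschild one. In these cases this
proves the nonexistence of spinning black holes expected by Grumiller
and Yunes. We also remove the assumption of circularity for the two
standard embedding coordinates. For the spacelike one, every analytic
stationary axisymmetric solution is static. For the timelike one,
the same holds if the metric is also analytic in $1/r$ at infinity.
\end{abstract}

\maketitle

\section{Introduction}

Frame dragging has been measured around the Earth \cite{gpb}, and
gravitational waves show that black holes can spin rapidly
\cite{ligo}. An alternative to general relativity must therefore
describe rotating bodies. Whether it can do so is a long-standing
question for the theory of Jackiw \& Pi \cite{jp,review}, in which a
gravitational Chern-Simons term is embedded in four dimensions by an
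external vector. The Schwarzschild metric solves this theory, but the
Kerr metric violates its constraint equation.

Konno, Matsuyama \& Tanda \cite{kmt} examined the question at first
order in the spin. They found no rotation for a timelike embedding
coordinate. For a spacelike one they found a rotating solution, whose
shift vector is singular on the axis. Other approximate solutions
were given in Refs.~\cite{ay,seck,yp}, and Yunes \& Sopuerta
\cite{ys} showed that the constraint strongly restricts linear
perturbations of the Schwarzschild metric. The closest earlier work
on the exact problem is that of Grumiller \& Yunes \cite{gy}. They
showed that the equations decouple for the standard timelike choice,
and they argued, without a general proof, that a physical spinning
black hole must break stationarity, axisymmetry or energy-momentum
conservation. Anson et al.~\cite{abch} pointed out that this analysis
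covers only circular metrics, so that a noncircular black hole might
still exist. The circularity theorem of Xie et al.~\cite{xie} applies
to solutions perturbatively connected to general relativity, and the
uniqueness results of Refs.~\cite{st,bs} assume staticity from the
start.

Here we derive staticity from the full nonlinear equations.
Section~\ref{sec:review} collects the properties of the theory that
we need. In Secs.~\ref{sec:J}--\ref{sec:circ} we analyze the
constraint for an arbitrary embedding coordinate.
Sections~\ref{sec:time} and \ref{sec:space} treat timelike and
spacelike embedding coordinates, including noncircular metrics.
Section~\ref{sec:summary} summarizes the results and their limits.
We set $c=G=1$ and use the signature $(-,+,+,+)$.

\section{Outline of Chern-Simons Modified Gravity Theory}
\label{sec:review}

The action is \cite{jp}
\begin{equation}
 I=\frac{1}{16\pi}\int d^4x\sqrt{-g}
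 \Bigl(R+\frac14\vartheta P\Bigr),\qquad
 P={}^*\!R^{\sigma}{}_{\tau}{}^{\mu\nu}R^{\tau}{}_{\sigma\mu\nu},
\end{equation}
where ${}^*\!R^{\sigma}{}_{\tau}{}^{\mu\nu}
=\frac12\epsilon^{\mu\nu\alpha\beta}R^{\sigma}{}_{\tau\alpha\beta}$
and $\epsilon^{0123}=1$ in an orthonormal frame. The embedding
coordinate is $v_\mu=\partial_\mu\vartheta$. The vacuum field
equation reads
\begin{gather}
 G^{\mu\nu}+C^{\mu\nu}[\vartheta]=0, \label{eq:field}\\
 C^{\mu\nu}[\vartheta]=-\frac12\Bigl(
 v_\sigma\epsilon^{\sigma\mu\alpha\beta}\nabla_\alpha R^\nu{}_\beta
 +\nabla_\sigma v_\tau\,{}^*\!R^{\tau\mu\sigma\nu}\Bigr)
 +(\mu\leftrightarrow\nu). \label{eq:cotton}
\end{gather}
Its divergence gives $v^\nu P=0$. All fields are taken to be smooth.
Throughout, we assume that $v_\mu$ does not vanish on any open set
far from the source. Then the constraint
\begin{equation}
 P=0 \label{eq:constraint}
\end{equation}
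holds in the far region, which is the only place where we use it.

The density $\sqrt{-g}P$ is conformally invariant. The tensor
$C[\vartheta]$ is linear in $\vartheta$, and every isometry $\Phi$
obeys
\begin{equation}
 \Phi^*C[\vartheta]=\pm C[\Phi^*\vartheta], \label{eq:parity}
\end{equation}
with the minus sign if $\Phi$ reverses the orientation. Consequently,
an axisymmetric metric that solves Eq.~(\ref{eq:field}) with
$\vartheta$ also solves it with the azimuthal average
$\bar\vartheta$.

In an orthonormal frame we define
\begin{equation}
 \mathcal E_{ij}=R_{0i0j},\qquad
 \mathcal B_{ij}=\tfrac12\epsilon_{jkl}R_{0ikl},\qquad
 \mathcal H_{ij}=\tfrac14\epsilon_{ikl}\epsilon_{jmn}R_{klmn}.
\end{equation}
The matrix $\mathcal B$ is traceless, and
\begin{equation}
 P=8\,\mathcal B_{ij}(\mathcal E_{ij}-\mathcal H_{ij}).
 \label{eq:PEB}
\end{equation}

\section{Nonperturbative Approach to Rotating Black Hole Solutions}

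Let $g_M$ be the Schwarzschild metric of mass $M\neq0$ in isotropic
Cartesian coordinates $(t,x^i)$. Let $(r,\theta,\phi)$ be the
associated polar coordinates, and let $n^i=x^i/r$. We write
$F=o_k(r^{-s})$ if the Cartesian derivatives of $F$ of each order
$j\le k$ are $o(r^{-s-j})$, uniformly in the angles. For $g_M$, the
leading term of $\mathcal E-\mathcal H$ is
\begin{equation}
 Q^{(0)}_{ij}=\frac{2M}{r^3}(\delta_{ij}-3n_in_j). \label{eq:Q0}
\end{equation}

\subsection{Constraint equation and the angular momentum}
\label{sec:J}

We first assume no symmetry. Suppose that, on the slice $t=0$,
\begin{equation}
 g=g_M+o_2(r^{-3/2}), \label{eq:strong}
\end{equation}
with time derivatives included. This is the rate of strong asymptotic
flatness \cite{ck}, and the Kerr metric satisfies it. The extrinsic
curvature is then $K_{ij}=o_1(r^{-5/2})$. In a frame adapted to the
slice, $\mathcal E-\mathcal H=Q^{(0)}+o(r^{-7/2})$, and the Codazzi
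equation gives
\begin{equation}
 \mathcal B_{ij}=\pm\epsilon_{jkl}\partial_kK_{li}+o(r^{-9/2})
 =o(r^{-7/2}).
\end{equation}
Hence $P=-48Mr^{-3}\mathcal B_{ij}n^in^j+o(r^{-7})$, and the
constraint requires $\mathcal B_{ij}n^in^j=o(r^{-4})$. Put
$u_l=K_{li}x^i$. Since $K_{ij}$ is symmetric, this condition is
$\mathbf n\cdot\nabla\times\mathbf u=o(r^{-3})$ in Euclidean
notation. The Arnowitt-Deser-Misner (ADM) angular momentum along a
constant vector $\mathbf c$ is
\begin{equation}
 8\pi\,\mathbf c\cdot\mathbf J
 =\lim_{r\to\infty}\oint\mathbf u\cdot(\mathbf c\times\mathbf n)\,dS
 =\lim_{r\to\infty}\oint(\mathbf c\cdot\mathbf x)\,
   \mathbf n\cdot\nabla\times\mathbf u\,dS .
\end{equation}
The second equality is Stokes' theorem for
$(\mathbf c\cdot\mathbf x)\mathbf u$. The last integrand is
$o(r^{-2})$, so the limit is zero.

\begin{result}\label{res:J}
For any embedding coordinate, a solution satisfying
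Eq.~(\ref{eq:strong}) has zero ADM angular momentum. Neither
stationarity nor axisymmetry is needed.
\end{result}

This does not yet exclude a rotating horizon, or frame dragging by
higher multipoles. We now turn to those questions.

\subsection{Reduced equations for stationary, axisymmetric spacetimes}
\label{sec:red}

From here on, the exterior is $\mathbb R\times\Sigma$, where $\Sigma$
is a connected, axisymmetric, open subset of $\mathbb R^3$ containing
all large $r$. The metric is smooth in $(t,x^i)$, so the axis is
regular. It has the Killing vectors $\xi=\partial_t$ and
$\eta=\partial_\phi$. In place of Eq.~(\ref{eq:strong}) we assume
\begin{equation}
 g=g_M+o_3(r^{-1}). \label{eq:AF}
\end{equation}
No symmetry or growth condition is imposed on $\vartheta$ unless
stated.

Where $\xi$ is timelike, we write
\begin{equation}
 g=V^2\tilde g,\qquad \tilde g=-(dt+\cA)^2+h,\qquad w=\curl\cA .
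\end{equation}
The operators $D_i$, $\dv$ and $\curl$ refer to the 3-metric $h$,
whose Einstein tensor is denoted by $S_{ij}$. The twist $w$ is
divergence free, and $\xi$ is static exactly when $w=0$. In the
coframe $e^0=dt+\cA$, $e^i$, the connection forms of $\tilde g$ are
$\tilde\Gamma^0{}_i=\frac12F_{ij}e^j$ and
$\tilde\Gamma^i{}_j=\Gamma^i{}_j(h)+\frac12F_{ij}e^0$, where
$F_{ij}=\epsilon_{ijk}w_k$. They give
\begin{equation}
 \tilde{\mathcal E}_{ij}=\tfrac14(w^2\delta_{ij}-w_iw_j),\qquad
 \tilde{\mathcal B}_{ij}=-\tfrac12D_iw_j,\qquad
 \tilde{\mathcal H}_{ij}=-S_{ij}+\tfrac34w_iw_j , \label{eq:KK}
\end{equation}
so that $\tilde R^0{}_i=\frac12(\curl w)_i$ and
$\tilde R=R_h+\frac12w^2$. Equation~(\ref{eq:PEB}) and the Bianchi
identity yield
\begin{equation}
 V^4P=-4\dv(Qw),\qquad Q_{ij}=S_{ij}-\tfrac12w^2h_{ij}.
 \label{eq:Pred}
\end{equation}
This Kaluza-Klein reduction of $P$ is due to Grumiller \& Jackiw
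\cite{gj}. By Eq.~(\ref{eq:AF}),
$h_{ij}=(1+4M/r)\delta_{ij}+o_3(r^{-1})$ and $\cA=o_3(r^{-1})$.
Therefore
\begin{equation}
 Q=Q^{(0)}+o_1(r^{-3}). \label{eq:Qasym}
\end{equation}
For a time-independent $\vartheta=\chi$, the action per unit time is,
up to boundary terms,
\begin{equation}
 \frac{1}{16\pi}\int d^3x\sqrt h\,\Bigl[
 V^2\bigl(R_h+\tfrac12w^2\bigr)+6|dV|^2
 +Q^{ij}w_i\partial_j\chi\Bigr]. \label{eq:Ired}
\end{equation}

Next we use axisymmetry. Off the axis,
\begin{equation}
 h=q+X^2(d\phi+\beta)^2,\qquad \cA=a\,(d\phi+\beta)+\alpha .
\end{equation}
The metric $q$, the functions $X$ and $a$, and the 1-forms $\alpha$
and $\beta$ live on the $(r,\theta)$ half-plane. We take
$e_3=\eta/X$, let $A,B=1,2$ label the remaining frame vectors, and
define $b$ and $\tau$ by
\begin{equation}
 X\,d\beta=b\,e^1\wedge e^2,\qquad
 a\,d\beta+d\alpha=\tau\,e^1\wedge e^2 . \label{eq:btau}
\end{equation}
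Then
\begin{gather}
 w_A=X^{-1}\epsilon_{AB}\partial_Ba,\qquad w_3=\tau, \label{eq:w}\\
 R_h=\mathring R-\tfrac12b^2,\qquad
 S_{AB}=\mathring S_{AB}-\tfrac14b^2\delta_{AB},\qquad
 S_{A3}=\frac{\epsilon_{AB}\partial_B(X^2b)}{2X^2}, \label{eq:S}
\end{gather}
where a ring denotes the value for $\beta=0$. The function
$a=\cA(\eta)$ vanishes on the axis. The functions $\tau$ and $Xb$ are
the azimuthal components of the smooth axisymmetric vectors $w$ and
$\curl\eta$. Hence $\tau/X$ and $b$ are smooth on the axis.

The Frobenius conditions
$\xi\wedge\eta\wedge d\xi=\xi\wedge\eta\wedge d\eta=0$ are equivalent
to $b=\tau=0$. When they hold, $\alpha$ and $\beta$ can be removed
locally by shifting $t$ and $\phi$, and
\begin{equation}
 g=-N^2dt^2+Y^2(d\phi-\omega\,dt)^2+q',\qquad N,Y>0,
 \label{eq:circ}
\end{equation}
with a 2-metric $q'$. We call a region \emph{circular} if this form
holds near each of its Killing orbits off the axis. Ergoregions are
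allowed. The perturbed metric of Ref.~\cite{kmt} has this form.

\subsection{Constraint equation for circular metrics}
\label{sec:circ}

Suppose that $b=\tau=0$ at large $r$. Then $Q_{A3}=0$, and we choose
$e_1$ and $e_2$ to be eigenvectors of $Q$. By Eq.~(\ref{eq:Qasym}),
they approach the radial and polar unit vectors, and their
eigenvalues satisfy
\begin{equation}
 \lambda_2-\lambda_1=\frac{6M}{r^3}+o(r^{-3}),\qquad
 e_2\lambda_1=o(r^{-4}),\qquad
 e_1\lambda_2=-\frac{6M}{r^4}+o(r^{-4}). \label{eq:lambda}
\end{equation}
The last two estimates follow from
$e_B\lambda_A=(D_{e_B}Q)(e_A,e_A)$, with no sum, and are uniform up
to the axis.

The far part of the half-plane is simply connected. The constraint
$\dv(Qw)=0$ therefore gives a function $\sigma$ with
$(Qw)_A=X^{-1}\epsilon_{AB}\partial_B\sigma$. By Eq.~(\ref{eq:w}),
\begin{equation}
 e_2\sigma=\lambda_1e_2a,\qquad e_1\sigma=\lambda_2e_1a .
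 \label{eq:hyp}
\end{equation}
As a check, take the Schwarzschild background with areal radius $r$.
There $\lambda_1=-4M/r^3+9M^2/r^4$, $\lambda_2=2M/r^3-3M^2/r^4$ and
$a=\omega r^3\sin^2\theta/(r-2M)$. Eliminating $\sigma$ gives
$\partial_r\partial_\theta(\omega\sin^2\theta)=0$, which is the
linearized constraint of Ref.~\cite{kmt}.

The exact system (\ref{eq:hyp}) is hyperbolic, and we integrate it
along its characteristics. With $p_A=\sigma-\lambda_Aa$ it becomes
\begin{equation}
 e_2p_1=-a\,e_2\lambda_1,\qquad e_1p_2=-a\,e_1\lambda_2,\qquad
 p_1-p_2=(\lambda_2-\lambda_1)a . \label{eq:char}
\end{equation}
Since $|d\sigma|=X|Qw|$, the function $\sigma$ is constant on the
half-axis $\theta=0$. We set this constant to zero, so that $p_1=0$
there.

The integral curves of $e_2$ obey $d\ln r/d\theta=o(1)$, and so run
from $\theta=0$ to $\theta=\pi$. Let $\Omega$ be the region outside
one of them. It is a union of $e_2$ curves. The outward $e_1$ curves
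stay in $\Omega$ and go to infinity. They do not run into the axis,
because $e_1$ is smooth there and tangent to it. By
Eq.~(\ref{eq:AF}), the number
\begin{equation}
 \bar a=\sup_\Omega\frac{|a|}{r}
\end{equation}
is finite. In the following estimates, the bounds on the $o$ terms
depend on the metric but not on $\Omega$.

We integrate the first of Eqs.~(\ref{eq:char}) from $\theta=0$, over
a length $O(r)$. This gives $p_1=\bar a\,o(r^{-2})$. The third
equation then gives
\begin{equation}
 p_2=-\frac{6Ma}{r^3}+\bar a\,o(r^{-2}). \label{eq:p2}
\end{equation}
By the second equation and Eq.~(\ref{eq:lambda}), the leading terms
cancel in
\begin{equation}
 e_1(rp_2)=p_2\,e_1r-ra\,e_1\lambda_2=\bar a\,o(r^{-2}).
\end{equation}
Equation~(\ref{eq:p2}) shows that $rp_2\to0$. Integrating from
infinity, we obtain $p_2=\bar a\,o(r^{-2})$. Because $M\neq0$,
Eq.~(\ref{eq:p2}) now implies $|a|/r\le o(1)\,\bar a$. If $\Omega$ is
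far enough out, then $\bar a\le\bar a/2$. Thus $a=0$ and $w=0$
throughout $\Omega$.

Wherever the metric (\ref{eq:circ}) has $\omega=0$ on an open set,
the reflection $\phi\to-\phi$ is an isometry. It preserves
$G_{\mu\nu}$ and $\bar\vartheta$, and by Eq.~(\ref{eq:parity}) it
reverses $C[\bar\vartheta]$. Since $G=-C[\bar\vartheta]$, we obtain
$G_{\mu\nu}=0$. This is a form of the decoupling noted in
Refs.~\cite{gy,st,bs}. Finally, the Killing vectors and the Ricci
tensor of a real analytic metric are analytic, so in that case the
conclusions extend to the connected exterior.

\begin{result}\label{res:circ}
For any embedding coordinate, a solution that is circular at large
$r$ is exactly static and Ricci flat outside a bounded region. If the
metric is analytic, the whole exterior is static and Ricci flat.
\end{result}

We can then apply the theorem of Israel and of Bunting \&
Masood-ul-Alam \cite{israel,bm}. Consider a connected, asymptotically
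flat, static, Ricci-flat exterior. Suppose that its static slice is
compact apart from the asymptotic end, and that the norm of $\xi$
vanishes precisely on a nonempty smooth boundary of the slice. The
theorem states that this exterior is the Schwarzschild one. We refer
to such a boundary as a regular horizon; for weaker hypotheses, see
Ref.~\cite{cg}.

\subsection{Field equations and the metric solution for timelike
$v_\mu$}
\label{sec:time}

We need the frame component $\tilde C^{0i}$ of the tensor
(\ref{eq:cotton}) for the metric $\tilde g$ and the scalar $tf(x)$.
At $t=0$ we have $v=f(e^0-\cA)$ and
$\tilde\nabla v=df\otimes dt+dt\otimes df+f\tilde\nabla(e^0-\cA)$.
The part $fe^0$ of $v$ contributes
$-\frac12f\epsilon_{ijk}\tilde\nabla_j\tilde R^0{}_k$. The part of
$\tilde\nabla v$ built from $df$ and $e^0$ multiplies only
$\tilde{\mathcal B}$. Using Eq.~(\ref{eq:KK}), we find
\begin{align}
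 \tilde C^{0i}[tf]={}&-\tfrac14f(\curl\curl w)^i+df\star Dw
 +\cA\star(f\tilde\nabla\mathrm{Rm}+df\star\mathrm{Rm})\nonumber\\
 &+f\,(D\cA+w\star\cA)\star\mathrm{Rm}. \label{eq:Ct}
\end{align}
Here $\mathrm{Rm}$ is the curvature of $\tilde g$, and $\star$
denotes sums of products of frame components with numerical
coefficients. The values of these coefficients will not matter.

\subsubsection{Circular metrics}

Let the whole exterior be circular, and let $v_\mu$ be timelike but
otherwise arbitrary. We show that analyticity is then unnecessary.
Let $\Sigma'$ be $\Sigma$ with the axis removed, which is connected.
Let $\mathcal U\subset\Sigma'$ be the interior of the set where
$\omega=0$. It is nonempty by Sec.~\ref{sec:circ}.

At a boundary point of $\mathcal U$ in $\Sigma'$ we have
$g(\xi,\xi)=-N^2<0$. Near this point $\xi$ and $v$ are both timelike,
so $\partial_t\vartheta$ has a fixed sign. In the coordinates of
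Eq.~(\ref{eq:circ}), it follows that
$f=\partial_t\bar\vartheta|_{t=0}\neq0$. The isometry
$(t,\phi)\to(-t,-\phi)$ preserves the orientation, and hence
$C[\bar\vartheta(t)-\bar\vartheta(-t)]=0$. The argument of $C$ is
$2tf+O(t^3)$, and $C$ contains at most two derivatives of it.
Therefore $\tilde C^{0i}[tf]=0$ at $t=0$.

Both $w$ and $\cA=a\,d\phi$ are divergence free. On these fields,
$\curl\curl$ equals $-D^2$ plus a Ricci term. Equation~(\ref{eq:Ct})
and the identity $\curl\curl\cA=\curl w$ then show that
$W=(\cA_i,w_i)$ locally obeys
\begin{equation}
 |h^{ij}\partial_i\partial_jW|\le
 \mathrm{const}\times(|W|+|\partial W|).
\end{equation}
By Aronszajn's theorem \cite{aron}, a solution of such an inequality
on a connected domain is zero if it vanishes on an open subset. Thus
the boundary point lies in $\mathcal U$, and $\mathcal U=\Sigma'$.
The reflection argument again gives $G_{\mu\nu}=0$.

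\begin{result}\label{res:timecirc}
For any timelike embedding coordinate, every smooth circular solution
is static and Ricci flat in the whole exterior.
\end{result}

\subsubsection{Noncircular metrics}

We now drop circularity and take $\vartheta=t/\mu_0$. In addition to
Eq.~(\ref{eq:AF}), we assume an asymptotic expansion
\begin{equation}
 g_{\mu\nu}\sim\sum_{j\ge0}r^{-j}g^{(j)}_{\mu\nu}(\mathbf n)
 \label{eq:series}
\end{equation}
with smooth coefficients, which may be differentiated termwise. A
field has \emph{order} $j$ if the first nonzero term of its Cartesian
components is proportional to $r^{-j}$. The order is infinite if all
terms vanish. We use two elementary facts about axisymmetric fields
with such expansions.

(i) If a 1-form $U=O(r^{-2})$ satisfies $dU=O(r^{-j-1})$, then
$U=d\psi+O(r^{-j})$, where $\psi$ is a finite sum of decaying,
homogeneous, axisymmetric terms. Indeed, each term $U^{(s)}$ of order
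$s<j$ is closed, and so equals $d(x^iU_i^{(s)})/(1-s)$.

(ii) Let $y$ be a divergence-free vector field orthogonal to $\eta$,
of finite order $j>0$. Then the radial component $y_n$ of its leading
term is not identically zero. Otherwise the polar component would be
proportional to $1/\sin\theta$, which is singular. Moreover,
Eq.~(\ref{eq:Q0}) gives
\begin{equation}
 \dv(Qy)=-6Mr^{-3}\partial_ry_n+O(r^{-j-5})
 =6Mjr^{-4}y_n+O(r^{-j-5}),
\end{equation}
so $\dv(Qy)$ has order exactly $j+4$.

Suppose that $w$ has finite order $k$. Since $\cA=O(r^{-2})$, we have
$k\ge3$. Write $w=w_\perp+\tau e_3$ and $Z=S_{A3}e_A$. The fields
$\tau/X$ and $XZ$ are smooth on the axis and have expansions, so
$\tau$ and $Z$ also have well-defined orders. Let $\ell$ be the order
of $Z$. By Eq.~(\ref{eq:Qasym}), $\ell\ge4$. An axisymmetric multiple
of $\eta$ is divergence free, and $\dv(S\eta)=0$ by the Bianchi and
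Killing identities. Hence $w_\perp$ and $XZ$ are divergence free, and
the constraint reads $\dv(Qw_\perp)=-\dv(\tau Z)$. Fact (ii) gives
\begin{equation}
 w_\perp=O(r^{3-k-\ell}). \label{eq:wperp}
\end{equation}
In particular $w_\perp=O(r^{-k-1})$, so $\tau$ has order $k$.

By (i), a shift of $t$ achieves $\cA=O(r^{1-k})$ without changing
$V$, $h$ or $w$. After this shift, $\vartheta=t/\mu_0+\chi$, where
$\chi$ is axisymmetric and is either zero or of finite order $m\ge1$.
The $0i$ component of $G+C[\chi]$ follows by varying $\cA$ in
Eq.~(\ref{eq:Ired}). The field equation thus gives
\begin{equation}
 \curl\bigl[V^2w+Q\,d\chi-(w\cdot d\chi)\,w\bigr]^i
 =-\frac{2}{\mu_0}\tilde C^{0i}[t]=O(r^{-k-2}),
\end{equation}
where we used Eq.~(\ref{eq:Ct}) with $f=1$. Applying (i), we obtain
\begin{equation}
 w+Q\,d\chi=d\psi+O(r^{-k-1}). \label{eq:closed}
\end{equation}
The azimuthal component of this equation is
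\begin{equation}
 \tau=-Z\cdot d\chi+O(r^{-k-1}). \label{eq:tau}
\end{equation}
Hence $\chi\neq0$, $\ell$ is finite, and $k\ge\ell+m+1\ge m+5$.

Let $\chi^{(m)}$ be the leading term of $\chi$. At order $m+4$,
Eq.~(\ref{eq:closed}) requires
\begin{equation}
 0=d\bigl(Q^{(0)}d\chi^{(m)}\bigr)
 =\frac{6M}{r^2}\,\partial_r\partial_\theta
  \Bigl(\frac{\chi^{(m)}}{r}\Bigr)\,dr\wedge d\theta .
\end{equation}
Therefore $\chi^{(m)}=\chi_0r^{-m}$ with a constant $\chi_0\neq0$.
By (ii) applied to $XZ$, the radial component $Z_n$ of the leading
term of $Z$ is not identically zero. Equation~(\ref{eq:tau}) then
shows that $k=\ell+m+1$, and that the leading term of $\tau$ is
$m\chi_0r^{-m-1}Z_n$.

Finally, consider a large coordinate sphere with unit normal $\nu$.
The fluxes of $Qw$ and $w_\perp$ through it vanish, since both fields
are divergence free and $O(r^{-3})$. Also
$Q\nu=-4Mr^{-3}\nu+O(r^{-4})$. With Eq.~(\ref{eq:wperp}), this gives
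\begin{equation}
 \oint\tau\,Z\cdot\nu\,dS=-\oint w_\perp\cdot Q\nu\,dS
 =O(r^{1-k-\ell}).
\end{equation}
The leading term of the left-hand side, however, is
$m\chi_0r^{-m-1}\oint Z_n^2\,dS$, a nonzero multiple of
$r^{2-k-\ell}$. This is a contradiction, so $w$ has infinite order.

\begin{result}\label{res:time}
For $\vartheta=t/\mu_0$, the twist of any stationary, axisymmetric
solution with the expansion (\ref{eq:series}) decays faster than every
power of $1/r$. Hence, if the metric is analytic in the exterior and
also in $(1/r,\mathbf n)$ at $1/r=0$, the whole exterior is static.
\end{result}

\subsection{Field equations and the metric solution for spacelike
$v_\mu$}
\label{sec:space}

Now let $\vartheta$ be independent of $t$. We assume that
$\chi=\bar\vartheta$ is unbounded as $r\to\infty$, and that
$|d\chi|=O(r^2)$. This includes the choice
$\vartheta=r\cos\theta/\lambda_0$ of Ref.~\cite{kmt}. We assume
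neither circularity nor the expansion (\ref{eq:series}).

Define $\zeta=w\cdot d\chi$ and
$\cT=\epsilon_{AB}(\partial_A\chi)\partial_B$. The operator $\cT$
differentiates along the level curves of $\chi$. Since $w=o(r^{-2})$,
we can fix $r_0$ such that $\xi$ is timelike and $|\zeta|<V^2$ for
$r\ge r_0$. By Eqs.~(\ref{eq:w}) and (\ref{eq:S}), the part of the
action (\ref{eq:Ired}) that depends on $\alpha$ and $\beta$ is
proportional to
\begin{equation}
 \int d^2x\sqrt q\,\Bigl[\frac X2(V^2-\zeta)\tau^2
 -\frac X2\Bigl(V^2+\frac\zeta2\Bigr)b^2
 +\frac{\tau}{2X}\cT(X^2b)\Bigr].
\end{equation}
The function $\zeta$ does not depend on $\alpha$ or $\beta$. The
variational derivatives with respect to $\tau$ and $b$ are
\begin{align}
 \Pi_\tau&=X(V^2-\zeta)\tau+\frac1{2X}\cT(X^2b),\\
 \Pi_b&=-X\Bigl(V^2+\frac\zeta2\Bigr)b
        -\frac{X^2}{2}\cT\Bigl(\frac\tau X\Bigr).
\end{align}
A solution makes the action stationary under compactly supported
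variations of $\alpha$ and $\beta$. By Eq.~(\ref{eq:btau}), this means
that $\Pi_\tau$ and $a\Pi_\tau+X\Pi_b$ are constant for $r>r_0$. As in
the circularity theorem of general relativity \cite{carter}, the axis
fixes the constants. The last term of $\Pi_\tau$ equals
$XS_{A3}\partial_A\chi$, and $b$ and $\tau/X$ are smooth. Both
quantities therefore vanish on the axis, and $\Pi_\tau=\Pi_b=0$.
Writing $Xb\tau=(X^2b)(\tau/X)$, we arrive at the exact identity
\begin{equation}
 \cT(Xb\tau)=-2X\Bigl[(V^2-\zeta)\tau^2
 +\Bigl(V^2+\frac\zeta2\Bigr)b^2\Bigr]\le0 . \label{eq:mono}
\end{equation}

Let $s$ be a regular value of $\chi$ with $|s|>\max_{r=r_0}|\chi|$.
Consider a component of the level set $\chi=s$ in the region $r>r_0$,
$0<\theta<\pi$. It cannot approach $r=r_0$. Thus either it is a closed
curve, or each of its ends approaches the axis or infinity. The
function $Xb\tau$ vanishes on the axis. It also tends to zero at
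infinity, because $Xb=O(1)$ and $\tau=o(r^{-2})$. In either case, its
monotonicity along the curve makes it constant.
Equation~(\ref{eq:mono}) then gives $b=\tau=0$ on the curve.

Since $\chi$ is unbounded, there is an open set in this region on
which $d\chi\neq0$ and $|\chi|>\max_{r=r_0}|\chi|$. By Sard's theorem,
regular level curves are dense in it, so $b=\tau=0$ on the whole set.
If the metric is analytic, the Frobenius conditions then hold
everywhere, and Result~\ref{res:circ} applies.

\begin{result}\label{res:space}
For the time-independent embedding coordinates specified above, every
analytic stationary, axisymmetric solution is static and Ricci flat
in the whole exterior.
\end{result}

\section{Summary}
\label{sec:summary}

We have studied asymptotically Schwarzschild solutions of
non-dynamical Chern-Simons gravity with $M\neq0$, at arbitrary spin
and coupling. Under the fall-off (\ref{eq:strong}), no solution has
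ADM angular momentum (Result~\ref{res:J}). Breaking stationarity or
axisymmetry, as proposed in Ref.~\cite{gy}, therefore cannot produce
a Kerr-like far field. A stationary, axisymmetric exterior with a
regular axis and the fall-off (\ref{eq:AF}) is static in each of the
following cases:
\begin{enumerate}
\item $v_\mu$ is arbitrary, and the metric is circular and analytic;
\item $v_\mu$ is timelike, and the metric is circular and smooth;
\item $\vartheta=r\cos\theta/\lambda_0$, or more generally as in
      Sec.~\ref{sec:space}, and the metric is analytic;
\item $\vartheta=t/\mu_0$, and the metric is analytic, including at
      infinity.
\end{enumerate}
In the first three cases the exterior is also Ricci flat, so a black
hole with a regular horizon is the Schwarzschild black hole. The
first-order obstruction of Ref.~\cite{kmt} thus holds exactly, and for
every timelike embedding coordinate. The rotating solution found there
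for the spacelike choice has no regular counterpart in our class, even
among noncircular metrics.

Some cases remain open. For a circular metric that is only smooth,
with $v_\mu$ not timelike, we have proved staticity only outside a
bounded region. For noncircular metrics with other embedding
coordinates, and for metrics without the two symmetries, we have
proved only Result~\ref{res:J}. Our fall-off conditions also exclude
slowly decaying oscillatory fields, such as those of the linearized
solution in Ref.~\cite{seck}. Finally, a kinetic term for $\vartheta$
removes the constraint (\ref{eq:constraint}). Our results do not apply
to that dynamical theory, in which rotating black holes have been
constructed \cite{yp,kmt2,dhr}.

\end{document}
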